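# A short proof of Niestegge's representation theorem for quantum measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niestegge proved that a quantum logic with unique conditional probabilities embeds in a dual order-unit space $A$, and that under three further axioms $A$ is a JBW algebra in whose projection lattice the events are dense. We give a short, self-contained proof of both parts. It uses no theorem about Jordan algebras, and it shows that one of the three axioms is redundant. The key step is a formula for the norm of the predual.

## 1. The theorem

### Setting

We use the definitions of [N08]. Let $E$ be a set of *events* with elements $0$ and $1$, a symmetric relation $\perp$, and a commutative sum $e+f$ defined for $e\perp f$. Assume that:

- if $e,f,g$ are pairwise orthogonal, then $g\perp e+f$ and $g+(e+f)=(g+e)+f$;
- $0\perp e$ and $e+0=e$;
- for each $e$ there is a unique $e'\perp e$ with $e+e'=1$;
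- $h\perp e'$ if and only if $e=h+d$ for some $d\perp h$.

Write $h\prec e$ for $h\perp e'$. This relation is reflexive but need not be transitive.

Throughout, *additive* has one fixed meaning: finitely, countably or completely additive on orthogonal families. In the last two cases $E$ is assumed to have the corresponding sums. Let $C$ be the cone of additive functions $E\to[0,\infty)$, and let $S=\{\mu\in C:\mu(1)=1\}$ be the set of *states*. We assume that $E$ is a *UCP space*:

**(UC1)** $S$ separates the events.

**(UC2)** If $\mu\in S$ and $\mu(e)>0$, there is exactly one state $\mu(\cdot|e)$ with $\mu(h|e)=\mu(h)/\mu(e)$ for all $h\prec e$.

Give $V=C-C$ the base norm
$$\|\rho\|=\inf\{\alpha(1)+\beta(1):\ \rho=\alpha-\beta,\ \ \alpha,\beta\in C\}.$$
Its dual $A=V^*$ is the order-unit space of bounded affine functions on $S$, with the pointwise order and the supremum norm. We write $\rho(y)$ for the pairing. A bounded operator on $V$ acts on the right, and its adjoint is denoted by the same letter and acts on the left: $(\rho P)(y)=\rho(Py)$.

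The result of [N08] has two parts. The first is its Theorem 3.2.

**Theorem 1.** *Evaluation embeds $E$ additively in $[0,1]\subset A$. The span $A_0$ of $E$ is weak\*-dense, and every state is a positive weak\*-continuous functional on $A$. For each event $e$ there is a positive weak\*-continuous projection $U_e$ of $A$ onto the weak\*-closed span of $\{h:h\prec e\}$. It satisfies $U_e1=e$ and $\mu(U_ef)=\mu(f|e)\mu(e)$, and $\mu U_e=\mu$ for every state with $\mu(e)=1$.*

In this statement [N08] writes $\le$ for $\prec$; see Remark 2.

For the second part, a *bounded observable* is a countably additive $E$-valued spectral measure $p$ on a bounded interval. Its *expectation* is the element $\int t\,dp$ of $A$. The further axioms of [N08] are:

**(A1)** $U_ef+U_{e'}f'=U_fe+U_{f'}e'$ for all $e,f\in E$.

**(A2)** Each $U_ef$ is the expectation of a bounded observable.

**(A3)** The expectations of bounded observables are closed under addition.

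Call $\sum_{i=1}^n t_ie_i$ *primitive* if the $e_i$ are nonzero, pairwise orthogonal events with sum $1$. We replace (A2) and (A3) by one condition:

**(D)** The primitive elements are norm dense in $A_0$.

This follows from (A3) alone. Each $te$ is an expectation, so by (A3) every element of $A_0$ is one. An expectation is the norm limit of its Riemann sums, which are primitive.

Recall that a *JBW algebra* is a real dual Banach space with a commutative bilinear product satisfying
$$x\circ(x^2\circ y)=x^2\circ(x\circ y),\qquad \|x\circ y\|\le\|x\|\|y\|,\qquad \|x\|^2=\|x^2\|\le\|x^2+y^2\|.$$

**Theorem 2.** *Assume (A1) and (D). Then $A$ has a product that makes it a JBW algebra with unit $1$, and $E$ is a weak\*-dense subset of its projection lattice. Moreover, $U_ey=2e\circ(e\circ y)-e\circ y$.*

This contains [N08, Theorem 5.1], which assumes (A1), (A2), (A3) and countable or complete additivity.

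### Earlier proofs and what is new

Axiom (A1) and the product it defines are due to Alfsen and Shultz [AS79]. Their theorem, like its extension by Jenčová and Pulmannová [JP22], assumes a spectral property for all of $A$, which is not given here. For UCP spaces, Niestegge obtained a Jordan algebra of observables in [N04] and the JBW theorem in [N08]. In [N12] he constructed a product on $A$ under an additional Hahn–Jordan decomposition postulate.

The only proof of the JBW theorem that I know is the one in [N08]. After defining the product on the observables, it proceeds as follows.

1. It derives the Jordan identity from power-associativity, using a result of Jordan, von Neumann and Wigner.
2. It introduces a strong topology, completes the algebra in it, and proves the completion monotone complete.
3. It identifies the completion with $A$, using the theory of normal functionals and preduals of JBW algebras.
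4. It obtains the density of $E$ from a Kaplansky-type density statement, the converse of the Krein–Milman theorem, and the description of projections as extreme points.

The proof below needs none of this. Its tools are the Hahn–Banach theorem, the positive and negative parts of a functional on $\ell^\infty$, and elementary Hilbert space theory. The new step is a direct proof that
$$\|\rho\|=\sup_{e\in E}\rho(e-e')\qquad(\rho\in V).$$
This one formula gives both the product on $A$ and the density of $E$. Axiom (A2) is never used, and finitely additive states are covered as well.

Some ingredients are borrowed, and all of them are proved here. Step 1 follows [AS79, N04, N08]. Step 2 uses the notion of an approximate Jordan–Hahn decomposition [R89, N12]. Step 3 adapts Hanche-Olsen's construction of the product on the bidual of a JB algebra [H80]. The identity $U_{e'}U_{f'}=U_{(e+f)'}$ and its use in Step 4 appear in [N12, Lemmas 3.3 and 7.1]; we derive it without transitivity of $\prec$.

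## 2. Proof of Theorem 1

Evaluation is additive by definition and injective by (UC1). Only $0\in V$ annihilates $E$, so $A_0$ is weak\*-dense. States are positive elements of $V$, hence positive weak\*-continuous functionals on $A$.

Without normalization, (UC2) reads:

> For each $\alpha\in C$ there is exactly one $\alpha U_e\in C$ that vanishes at $e'$ and agrees with $\alpha$ on $\{h:h\prec e\}$.

If $\alpha(e)=0$, this element is $0$. The defining conditions are linear, so by uniqueness $U_e$ preserves sums and nonnegative multiples. It therefore extends linearly to $V$. It is a contraction because $(\alpha U_e)(1)=\alpha(e)$. Uniqueness also gives, for $\alpha\in C$,
$$\alpha U_e=\alpha\ \text{ if }\alpha(e')=0,\qquad \alpha U_e=0\ \text{ if }\alpha(e)=0. \tag{1}$$
In particular $U_e^2=U_e$.

For $\alpha,\beta\in C$ we have $\alpha U_e=\beta U_e$ exactly when $\alpha$ and $\beta$ agree on $\{h:h\prec e\}$. So the kernel of $U_e$ in $V$ is the annihilator of this set. The range of the adjoint projection is then its double annihilator, which is its weak\*-closed span. The remaining assertions hold by construction. ∎

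We record two facts for later use.

- If $e\perp f$, then $U_{e'}f=f$ because $f\prec e'$. Also $U_ef=0$, because $0\le f\le e'$ and $U_ee'=0$.
- A uniform limit of additive functions on $E$ is additive, because the finite partial sums of an orthogonal family are again events. In particular $\sum\alpha_n\in C$ whenever $\alpha_n\in C$ and $\sum\alpha_n(1)<\infty$. Hence absolutely convergent series in $V$ converge, and $V$ is complete.

## 3. Proof of Theorem 2

Let $M$ be the norm closure of $A_0$, and let $K=\{e-e':e\in E\}$.

### Step 1. The product on $A_0$

Put $T_e=\frac12(I+U_e-U_{e'})$. Axiom (A1) says that $T_ef=T_fe$. For $x=\sum t_ie_i\in A_0$ put $T_x=\sum t_iT_{e_i}$. This weak\*-continuous operator depends only on $x$, since $T_xf=T_fx$ for all $f\in E$. Thus $x\circ y=T_xy$ is a symmetric bilinear map $A_0\times A_0\to A$. We have $T_1=I$, $e\circ e=e$, and $e\circ f=0$ for $e\perp f$. In particular $s^2=1$ for $s\in K$.

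A primitive element $\sum t_ie_i$ has norm $\max|t_i|$, since by (UC1) and (UC2) each $e_i$ has probability $1$ in some state. If its norm is at most $1$, it is a convex combination of the elements $\sum\pm e_i\in K$. So by (D),
$$\text{the unit ball of $M$ is the norm-closed convex hull of }K. \tag{2}$$

The operator $T_{e-e'}=U_e-U_{e'}$ is a contraction, because $U_e$ and $U_{e'}$ are positive and $U_e1+U_{e'}1=1$. Hence $\|T_ys\|=\|T_sy\|\le\|y\|$ for $y\in A_0$ and $s\in K$. By (2), $\|x\circ y\|\le\|x\|\|y\|$ on $A_0$.

The square $\sum t_i^2e_i$ of a primitive element is a positive element of $M$. By (D) and continuity, so is $x^2$ for every $x\in A_0$. Polarization gives $A_0\circ A_0\subset M$. Every positive functional $\alpha$ on $M$ therefore satisfies the Cauchy–Schwarz inequality
$$\alpha(x\circ y)^2\le\alpha(x^2)\,\alpha(y^2)\qquad(x,y\in A_0). \tag{3}$$

### Step 2. The norm formula

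We claim that
$$\|\rho\|=\sup_{s\in K}\rho(s)\qquad(\rho\in V). \tag{4}$$
Let $c$ be the supremum. By (2), $c$ is the norm of $\rho|_M$, so $c\le\|\rho\|$. Extend $\rho|_M$ to $\ell^\infty(S)$ with the same norm, and take its positive and negative parts $\alpha,\beta$. Then
$$\rho=\alpha-\beta\ \text{ on }M,\qquad \alpha(1)+\beta(1)=c.$$
It suffices to show that $\alpha|_E$ is additive. For then $\alpha|_E$ and $\beta|_E$ lie in $C$, and $\|\rho\|\le c$.

Let $\varepsilon>0$. Since $c-\rho(e-e')=2\alpha(e')+2\beta(e)$, some event $e$ has $\alpha(e')+\beta(e)<\varepsilon$. By (3), for every $f\in E$,
$$|\alpha(f)-(\rho T_e)(f)|=|\alpha(e'\circ f)+\beta(e\circ f)|\le2\sqrt{\varepsilon c}.$$
So $\alpha|_E$ is a uniform limit of additive functions $\rho T_e\in V$, and is additive. This proves (4).

### Step 3. The product on $A$

Fix $\mu\in S$. Let $H$ be the Hilbert space obtained from $A_0$ with the semi-inner product $\mu(x\circ y)$, and write $[x]$ for the class of $x$. By (4) and (3),
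$$\|\mu T_x\|=\sup_{s\in K}\mu(x\circ s)\le\mu(x^2)^{1/2}\qquad(x\in A_0).$$
So $[x]\mapsto\mu T_x$ extends to a contraction $R:H\to V$. Its adjoint $J:A\to H$ satisfies $\langle[x],Jy\rangle=\mu(T_xy)$. In particular $Jy=[y]$ for $y\in A_0$. Put
$$b_\mu(y,z)=\langle Jy,Jz\rangle=(RJy)(z)\qquad(y,z\in A).$$
This form is symmetric, positive semidefinite, of norm at most $1$, and separately weak\*-continuous.

On $A_0\times A_0$ the form equals $\mu(y\circ z)$, which is affine in $\mu$. By separate continuity and the density of $A_0$, $b_\mu(y,z)$ is affine in $\mu$ for all $y,z\in A$. We can therefore define $y\circ z\in A$ by
$$\mu(y\circ z)=b_\mu(y,z)\qquad(\mu\in S).$$

This product is commutative, bilinear and separately weak\*-continuous, and $\|y\circ z\|\le\|y\|\|z\|$. Multiplication by $x\in A_0$ is $T_x$, so $1$ is the unit. Finally,
$$\mu(y)^2=\langle J1,Jy\rangle^2\le\mu(y^2). \tag{5}$$
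Thus squares are positive, and $\|y\|^2=\|y^2\|\le\|y^2+z^2\|$.

### Step 4. The Jordan identity

Let $P$ be any product of the operators $U_e$, and let $h\in E$. Applying (1) to $\alpha P$ for $\alpha\in C$ gives
$$PU_h=P\ \text{ if }Ph'=0,\qquad PU_h=0\ \text{ if }Ph=0. \tag{6}$$
In particular $U_eU_{e'}=U_{e'}U_e=0$, which yields the asserted formula $U_e=2T_e^2-T_e$.

Let $e\perp f$ and $g=(e+f)'$. Then $e,f,g$ are pairwise orthogonal, and $T_e+T_f+T_g=I$ reads
$$U_{e'}+U_{f'}+U_{g'}=I+U_e+U_f+U_g.$$
Multiply on the right by $U_{f'}$ and use (6):
$$U_{e'}U_{f'}+U_{g'}U_{f'}=U_e+U_g.$$
The first term on the left kills $e$ and $f$, hence $g'$. The second kills $g$. Multiplying on the right by $U_g$ and using (6) again, we get
$$U_{e'}U_{f'}=U_g.$$
The same holds for every permutation of $e,f,g$. So $U_{e'},U_{f'},U_{g'}$ commute, and the unital algebra they generate contains $T_e$ and $T_f$. Hence $T_eT_f=T_fT_e$.

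It follows that $T_x$ commutes with $T_{x^2}$ for primitive $x$. By (D) and norm continuity, $x\circ(x^2\circ y)=x^2\circ(x\circ y)$ for all $x\in A_0$ and $y\in A$. Polarizing in $x$ gives
$$\sum_{\text{cyclic in }a,b,c}\Big(a\circ\big((b\circ c)\circ y\big)-(b\circ c)\circ(a\circ y)\Big)=0\qquad(a,b,c\in A_0).$$
The left side is weak\*-continuous in each of $a,b,c$ separately, so it vanishes for all $a,b,c\in A$. Taking $a=b=c$ gives the Jordan identity. Thus $A$ is a JBW algebra.

### Step 5. Density

Events are projections by Step 1. Let $p\in A$ be any projection and put $u=2p-1$, so that $u^2=1$ and $\|u\|=1$. For $\mu\in S$, the functional $z\mapsto\mu(u\circ z)$ lies in $V$ by Step 3 and takes the value $1$ at $u$. By (4), $\sup_{s\in K}\mu(u\circ s)\ge1$. For $s=e-e'$ we have
$$4(p-e)^2=(u-s)^2=2-2\,u\circ s.$$
Therefore $\inf_{e\in E}\mu((p-e)^2)=0$.

Given states $\mu_1,\dots,\mu_n$, apply this to their average $\mu$. By (5),
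$$|\mu_i(p-e)|^2\le\mu_i((p-e)^2)\le n\,\mu((p-e)^2).$$
Since $S$ spans $V$, every weak\*-neighbourhood of $p$ meets $E$. ∎

## 4. Remarks

These remarks are not used in the proofs.

**1. (A1) and (A3) imply (A2).** If $x=\int t\,dp$, approximation by Riemann sums gives $q(x)=\int q\,dp$ for every polynomial $q$. So the expectations of bounded observables form a linear space closed under squaring. They therefore form a subalgebra, and it contains $U_ef=2e\circ(e\circ f)-e\circ f$.

**2. The relations $\prec$ and $\le$.** In Theorem 1, $E$ keeps its own relations $\perp$ and $\prec$. The notation of [N08] does not distinguish these from the relations "$e+f\in E$" and "$\le$" induced by $A$, but its proof of Theorem 3.2 uses the former.

Under (A1) and (A3) the two readings agree. The order of a unital JB algebra is determined by its norm and unit, so here it is the pointwise order. Suppose $e+f\le1$. Then $e\circ f=0$, as for projections in any JB algebra (see [AS03] for both facts). Write $x=e-f=\int t\,dp$ by (A3). Since $x^3=x$, we have $\int(t^3-t)^2dp=0$, so $p$ is concentrated on $\{0,\pm1\}$. Hence $e=(x^2+x)/2=p(\{1\})$ and $f=(x^2-x)/2=p(\{-1\})$, and $e\perp f$.

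For a general UCP space the induced relations need not recover the given ones. Take the projections on $\mathbb C^3$ and declare the three coordinate projections $p_1,p_2,p_3$ pairwise non-orthogonal, changing nothing else. The axioms for events still hold.

Let $q$ project onto a vector $(1,a,b)$ with $ab\ne0$. For a generic phase $\lambda$, the real span of $(1,0,0)$, $(0,a,b)$ and $\lambda(0,\bar b,-\bar a)$ meets the ranges of $p_2$ and $p_3$ only in $0$. Gleason's theorem on this copy of $\mathbb R^3$ gives $|\mu(p_1)-\mu(q)|\le\|p_1-q\|$ for every state $\mu$. The same holds for $p_2$ and $p_3$. Approximating the coordinate basis by other orthonormal bases gives $\sum\mu(p_i)=1$. So the states and conditional probabilities are the usual ones, and this is a UCP space. In $A$ we have $p_1+p_2=p_3'$, although $p_1\not\perp p_2$.
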